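\documentclass[number,sort&compress]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title{On positivity and monotonicity of the R\'{e}nyi multi-entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gadde, Krishna, and Sharma extended the $n$-th R\'{e}nyi entanglement entropy
to states of $q$ parties.
Gadde, Jain, Krishna, Kulkarni, and Sharma conjectured that this multi-entropy
cannot increase when parties are merged.
We prove that the conjecture holds exactly when $n=2$
or only two parties remain after merging.
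A single state of four parties violates it for all $n \geq 3$.
We also show that the polynomial whose logarithm defines the multi-entropy
takes negative values whenever $n,q \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,q \geq 2$ be integers, and let $e_1,\ldots,e_q$
be the standard generators of $\ZZ_n^q$.
Call $x \in \ZZ_n^q$ \emph{black} if its coordinates add up to $0$,
and \emph{white} if they add up to $1$.
The \emph{replica graph} $\Gamma_{q,n}$ has these $2n^{q-1}$ points as vertices,
and each black vertex $x$ is joined to $x+e_i$ by an edge of color $i$,
for $i=1,\ldots,q$.
This graph is connected and bipartite,
and every vertex meets one edge of each color.
For example, $\Gamma_{2,n}$ is a cycle of length $2n$,
$\Gamma_{q,2}$ is the $q$-dimensional cube,
and $\Gamma_{3,n}$ is a honeycomb with $n^2$ faces on the torus.

A \emph{state of $q$ parties} is a nonzero function
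$\psi: X_1 \times \cdots \times X_q \to \CC$,
where $X_1,\ldots,X_q$ are finite sets.
A \emph{labeling} $\ell$ of $\Gamma_{q,n}$ assigns an element of $X_i$
to every edge of color $i$.
Write $\ell_v \in X_1 \times \cdots \times X_q$
for the labels at a vertex $v$, and put
\begin{equation}\label{eq:Z}
  Z_n(\psi) := \sum_{\ell} \;
  \prod_{v \text{ black}} \psi(\ell_v)
  \prod_{v \text{ white}} \overline{\psi(\ell_v)} .
\end{equation}
This number does not depend on the order of the parties.
It is real, because the automorphism $x \mapsto e_1-x$
exchanges black and white vertices and preserves the colors of edges.
The \emph{R\'{e}nyi multi-entropy} of a state of unit norm,
introduced by Gadde, Krishna, and Sharma \cite{GKS}
(see also \cite{PWW}), is
\begin{equation}\label{eq:S}
  S_n(\psi) := \frac{1}{(1-n)\,n^{q-2}} \, \log Z_n(\psi) .
\end{equation}

A state of two parties is a matrix $A$, and $Z_n(A)=\tr (AA^*)^n$,
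so \eqref{eq:S} is then the usual R\'{e}nyi entanglement entropy.
With more parties, the multi-entropy has been studied
for random tensor networks \cite{PWW,HLN} and for graph states \cite{AG},
among others.
Our first result says that the logarithm in \eqref{eq:S}
need not exist as a real number.

\begin{theorem}\label{th:1}
The inequality $Z_n(\psi) \geq 0$ holds for all states of $q$ parties
if and only if $n=2$ or $q=2$.
In all other cases, it fails for a real-valued state.
\end{theorem}

The closest earlier result known to us is due to Sidorenko \cite{Sid}.
In the present language, it says that for odd $r \geq 3$,
contracting copies of a real symmetric tensor along $K_{r,r}$
can give a negative number.
His proof, like ours, uses signed weights on a large set of labels,
so that only a few types of labelings matter.

Let $\PP$ be a partition of $\{1,\ldots,q\}$ into $p$ blocks,
where $2 \leq p < q$.
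Treating the variables in each block as one variable
turns $\psi$ into a state $\psi_\PP$ of $p$ parties,
called a \emph{coarse-graining} of $\psi$.
Gadde, Jain, Krishna, Kulkarni, and Sharma \cite{GJKKS}
conjectured that a class of entanglement measures
is monotone under coarse-graining.
For the R\'{e}nyi multi-entropy,
this \emph{monotonicity conjecture} reads $S_n(\psi_\PP) \leq S_n(\psi)$.
In view of Theorem~\ref{th:1}, we write it with absolute values:
\begin{equation}\label{eq:mono}
  |Z_n(\psi)| \;\leq\; |Z_n(\psi_\PP)|^{\,n^{q-p}} .
\end{equation}
Both sides are homogeneous of degree $2n^{q-1}$,
so states need not be normalized.
We decide \eqref{eq:mono} in every case.

\begin{theorem}\label{th:2}
Let $\PP$ be a partition of $\{1,\ldots,q\}$ into $p$ blocks, $2 \leq p < q$.
Then \eqref{eq:mono} holds for all states of $q$ parties
if and only if $n=2$ or $p=2$.
\end{theorem}

The ``if'' parts of both theorems follow from standard matrix inequalities.
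We include their proofs for completeness and claim no novelty for them.

The failure of \eqref{eq:mono} does not depend on how
one interprets \eqref{eq:S} at negative values of $Z_n$.
There is a counterexample in which both entropies are real and finite,
and it serves all $n \geq 3$ at once.
In the next two statements, $\PP_0:=\{\{1,4\},\{2\},\{3\}\}$.

\begin{proposition}\label{th:all}
There is a real-valued state $\varphi$ of four parties such that
\[
  Z_n(\varphi_{\PP_0}) > 0
  \quad\text{and}\quad
  Z_n(\varphi) > Z_n(\varphi_{\PP_0})^n
  \quad\text{for every } n \geq 3 .
\]
\end{proposition}

Nor can \eqref{eq:mono} be repaired
by changing the exponent or inserting a constant factor,
even one that depends on the sizes of the sets $X_i$.

\begin{proposition}\label{th:zero}
For every $n \geq 3$, there is a real-valued state $\varphi$ of four parties
with $Z_n(\varphi_{\PP_0})=0$ and $Z_n(\varphi)>0$.
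\end{proposition}

\section{Proofs}

We use two classical devices.
The first is the representation of a partition function
as a sum over disjoint cycles,
as in the $O(N)$ loop model on the honeycomb lattice \cite{DMNS};
for large $N$, that model approaches a gas of disjoint hexagons
(see \cite{DPSS}).
The second is the use of an antisymmetric form
to give a closed loop a negative value \cite{Penrose}.

Suppose that every $X_i$ contains a symbol $0$,
and that $\chi$ is a real-valued state with $\chi(0,\ldots,0)=1$.
A \emph{polymer} is a connected subgraph $\gamma$ of $\Gamma_{q,n}$
with at least one edge, and $|\gamma|$ is its number of vertices.
Its \emph{weight} is
\[
  w(\gamma) := \sum_\ell \prod_{v \in \gamma} \chi(\ell_v) ,
\]
where $\ell$ runs over the labelings
that are nonzero precisely on the edges of $\gamma$.
Split the edges with nonzero labels in \eqref{eq:Z} into connected components.
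This gives
\begin{equation}\label{eq:polymer}
  Z_n(\chi) = \sum_{\mathcal{G}} \prod_{\gamma \in \mathcal{G}} w(\gamma) ,
\end{equation}
where $\mathcal{G}$ runs over all families of pairwise vertex-disjoint polymers,
including the empty family.

Let $N$ be even, and let $J$ be the $N \times N$ block-diagonal matrix
with blocks $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$.
Thus $J^{\mathsf{T}}=-J$ and $J^2=-I$.
For $z \geq 0$, put $\tau:=(z/N)^{1/6}$.
For $q \geq 3$, define a state on $\{0,1,\ldots,N\}^q$ by
\[
  \psi_{N,z}(a_1,\ldots,a_q) :=
  \begin{cases}
    1 & \text{if all entries are } 0; \\
    \tau \, J_{a_i a_j} & \text{if exactly } a_i,a_j \text{ are nonzero, } i<j; \\
    0 & \text{otherwise.}
  \end{cases}
\]
Using the case $q=3$, define also a state of four parties by
\[
  \varphi_{N,z}(a_1,a_2,a_3,a_4) :=
  \begin{cases}
    \psi_{N,z}(a_1,a_2,a_3) & \text{if } a_4=a_1; \\
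    0 & \text{otherwise.}
  \end{cases}
\]
Merging its first and fourth parties gives back $\psi_{N,z}$,
apart from additional labels on which the state vanishes. Therefore,
\begin{equation}\label{eq:merge}
  Z_n\big((\varphi_{N,z})_{\PP_0}\big) = Z_n(\psi_{N,z}) .
\end{equation}

We call a $6$-cycle a \emph{hexagon} if its colors,
in cyclic order, are $i,j,k,i,j,k$ with $i,j,k$ distinct.
We call it a \emph{zigzag} if they are $i,j,i,j,i,j$.

\begin{lemma}\label{th:cycles}
Let $n,q \geq 3$. Then $\Gamma_{q,n}$ has girth $6$,
and each of its $6$-cycles is a hexagon or a zigzag.
Zigzags occur only for $n=3$.
Every edge lies in a hexagon.
If $q=3$, then every vertex lies in exactly three hexagons,
and there are $n^2$ hexagons in total.
\end{lemma}

\begin{proof}[\bf{Proof}]
The graph has no multiple edges.
Read the colors $a_1,b_1,\ldots,a_k,b_k$ along a cycle,
starting from a black vertex.
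Cyclically consecutive colors are distinct,
and $\sum_s e_{a_s}=\sum_s e_{b_s}$.
So the multiplicities of each color
among the $a_s$ and among the $b_s$ are congruent modulo $n$.

If $k=2$, these multiplicities are equal.
This is impossible, since $a_1$ differs from $b_1$ and $b_2$.
If $k=3$ and the multiplicities are equal,
then $a_1=b_2$, $a_2=b_3$, $a_3=b_1$, and the cycle is a hexagon.
If $k=3$ and they are not equal, then $n=3$
and one of the two triples is constant.
The congruences then force the other triple to be constant,
and the cycle is a zigzag.

Conversely, for distinct $i,j,k$, a walk with colors $i,j,k,i,j,k$
is closed and never backtracks.
As there are no shorter cycles, it is a hexagon.
For $q=3$, six such walks start at each vertex,
two for every hexagon through it.
Hence the number of hexagons is $2n^2 \cdot 3/6$.
\end{proof}

\begin{lemma}\label{th:weights}
Let $n \geq 3$. For both $\psi_{N,z}$ and $\varphi_{N,z}$,
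every polymer satisfies
\begin{equation}\label{eq:bound}
  |w(\gamma)| \leq N\tau^{|\gamma|} = z^{|\gamma|/6} \, N^{1-|\gamma|/6} .
\end{equation}
For $\psi_{N,z}$, hexagons have weight $-z$ and zigzags have weight $z$.
For $\varphi_{N,z}$, zigzags of colors $2,3$ have weight $z$.
In each case, all other polymers with $|\gamma| \leq 6$ have weight $0$.
\end{lemma}

\begin{proof}[\bf{Proof}]
Each row and each column of $J$ has one nonzero entry.
So, in a nonzero term of $w(\gamma)$, the label of an edge of $\gamma$
determines the labels of the adjacent edges of $\gamma$.
Since $\gamma$ is connected, there are at most $N$ nonzero terms.
Each has absolute value $\tau^{|\gamma|}$, which proves \eqref{eq:bound}.

For $\psi_{N,z}$, a polymer of nonzero weight has all degrees equal to $2$,
so it is a cycle, say of length $L$.
Orient it.
A vertex entered by color $i$ and left by color $j$ contributes
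the matrix $\tau J$ if $i<j$,
and $\tau J^{\mathsf{T}}=-\tau J$ if $i>j$.
If $D$ vertices are of the second kind, then
\[
  w(\gamma) = (-1)^D \tau^L \tr J^L = (-1)^{D+L/2} N \tau^L .
\]
A hexagon has $D=2$ or $D=4$, and a zigzag has $D=3$.

For $\varphi_{N,z}$, the set of colors at a vertex of a polymer
of nonzero weight is $\{2,3\}$, $\{1,2,4\}$, or $\{1,3,4\}$.
In particular, the polymer contains a cycle.
If it has at most six vertices, then by the girth condition
it is a $6$-cycle without chords.
Hence only colors $2,3$ occur,
and the weight is $z$ by the computation above.
\end{proof}

Fix $n,q \geq 3$.
The sum \eqref{eq:polymer} has a fixed number of terms,
and by \eqref{eq:bound}, the weights of polymers with $|\gamma| \geq 7$
tend to $0$ as $N \to \infty$.
Thus, uniformly for $z$ in any bounded interval,
\begin{equation}\label{eq:F}
  Z_n(\psi_{N,z}) \;\longrightarrow\;
  F_{q,n}(z) := \sum_{\mathcal{G}} (-1)^{h(\mathcal{G})} z^{|\mathcal{G}|} ,
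\end{equation}
where $\mathcal{G}$ runs over the families of vertex-disjoint $6$-cycles
of $\Gamma_{q,n}$, and $h(\mathcal{G})$ is the number of hexagons in $\mathcal{G}$.
The edges of colors $2,3$ in $\Gamma_{4,3}$ form nine disjoint zigzags.
So, with the same uniformity,
\begin{equation}\label{eq:G}
  Z_n(\varphi_{N,z}) \;\longrightarrow\;
  \begin{cases}
    (1+z)^9 & \text{if } n=3; \\
    1       & \text{if } n \geq 4.
  \end{cases}
\end{equation}

\begin{lemma}\label{th:F}
We have $F_{3,3}(z)=1-9z^2$.
If $n \geq 4$ and $q \geq 3$, then $F_{q,n}(z)<0$ for some $z>0$.
\end{lemma}

\begin{proof}[\bf{Proof}]
The zigzags of $\Gamma_{3,3}$ have vertex sets
$L_{k,c}:=\{x : x_k=c\}$, where $k \in \{1,2,3\}$ and $c \in \ZZ_3$.
Two distinct zigzags are disjoint exactly when they have the same index $k$.
The hexagons have vertex sets
\[
  H_y := \{y+e_i : 1 \leq i \leq 3\} \cup \{y+e_i+e_j : 1 \leq i<j \leq 3\} ,
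\]
where $y \in \ZZ_3^3$ and $y_1+y_2+y_3=-1$.
Distinct hexagons $H_y$ and $H_{y'}$ meet
exactly when $y'-y=e_i-e_j$ for some $i \neq j$.
So they are disjoint exactly when $y'-y=\pm(1,1,1)$.
Thus the zigzags, and also the hexagons, form three classes of size three,
and two cycles of the same kind are disjoint
if and only if they are distinct members of one class.

On $H_y$, the $k$-th coordinate takes the values $y_k$ and $y_k+1$.
Hence $H_y$ avoids $L_{k,c}$ exactly when $c=y_k+2$,
which gives $27$ disjoint pairs.
No hexagon avoids two disjoint zigzags.
No zigzag avoids two disjoint hexagons,
since their indices $y,y'$ differ in every coordinate.
So no other family contains cycles of both kinds, and
\[
  F_{3,3}(z) = 1 + 3\big((1+z)^3-1\big) + 3\big((1-z)^3-1\big) - 27z^2 = 1-9z^2 .
\]

Now let $n \geq 4$.
Let $K$ be the graph on the set $V$ of hexagons
in which two hexagons are adjacent if they share a vertex.
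It is connected, because $\Gamma_{q,n}$ is connected
and each of its edges lies in a hexagon.
For $U \subseteq V$, let $f_U(z)$ be the sum of $(-z)^{|T|}$
over the independent sets $T$ of $K$ contained in $U$.
There are no zigzags, so $F_{q,n}=f_V$.

It is known that for a connected graph,
the first positive root of this polynomial is simple (see \cite{Csikvari,SS}).
We recall the argument.
Let $z_0$ be the least positive number at which some $f_U$ vanishes;
it exists because $f_{\{v\}}(z)=1-z$.
Since $f_U(0)=1$, we have $f_U(z_0) \geq 0$ for all $U$.
Take an inclusion-minimal $U$ with $f_U(z_0)=0$.
If $U \neq V$, some $v \notin U$ has a neighbor in $U$.
Writing $K(v)$ for the set of neighbors of $v$, we get from minimality
\[
  f_{U \cup \{v\}}(z_0) = f_U(z_0) - z_0 \, f_{U \setminus K(v)}(z_0) < 0 ,
\]
a contradiction.
So $f_V(z_0)=0$, and $f_U(z_0)>0$ for all $U \neq V$. Then
\[
  f_V'(z_0) = -\sum_{v \in V} f_{V \setminus (K(v) \cup \{v\})}(z_0) < 0 ,
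\]
and $f_V$ is negative just to the right of $z_0$.
\end{proof}

We call a party \emph{trivial} if its set $X_i$ has one element.
Deleting the edges of color $q+1$ from $\Gamma_{q+1,n}$
leaves $n$ copies of $\Gamma_{q,n}$, one for each value of $x_{q+1}$.
So, if $\psi^+$ is obtained from $\psi$ by adding a trivial party, then
\begin{equation}\label{eq:trivial}
  Z_n(\psi^+) = Z_n(\psi)^n .
\end{equation}

\begin{proof}[\bf{Proof of Theorem~\ref{th:1}}]
If $q=2$, then $Z_n(A)=\tr(AA^*)^n \geq 0$.

Let $n=2$ and $q \geq 3$.
Divide the cube $\Gamma_{q,2}$ into four subcubes
according to the value of $(x_{q-1},x_q)$.
In the subcube $(0,0)$, multiply the factors of \eqref{eq:Z} at its vertices
and sum over the labels of its inner edges.
The result is a matrix $R$.
Its rows are indexed by the labels of the outgoing edges of color $q-1$,
and its columns by those of color $q$.
The subcube $(1,1)$ also gives $R$.
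The other two give $\overline{R}$,
since black and white vertices are exchanged in them. Hence,
\begin{equation}\label{eq:R}
  Z_2(\psi) = \sum_{a,a',b,b'}
  R_{ab} \, \overline{R_{ab'}} \; \overline{R_{a'b}} \, R_{a'b'}
  = \tr (RR^*)^2 \geq 0 .
\end{equation}

If $n \geq 4$ and $q \geq 3$, or if $n=q=3$,
Lemma~\ref{th:F} provides $z>0$ with $F_{q,n}(z)<0$.
By \eqref{eq:F}, $Z_n(\psi_{N,z})<0$ for large $N$.
If $n=3$ and $q>3$, add $q-3$ trivial parties to the example with three parties.
The exponent in \eqref{eq:trivial} is odd, so the value stays negative.
\end{proof}

\begin{proof}[\bf{Proof of Proposition~\ref{th:zero}}]
Choose $z_1>0$ with $F_{3,n}(z_1)<0$.
By \eqref{eq:F} and \eqref{eq:G}, there is $N$ such that
$Z_n(\psi_{N,z_1})<0$, and $Z_n(\varphi_{N,z})>1/2$ for all $z \in [0,z_1]$.
The function $z \mapsto Z_n(\psi_{N,z})$ is continuous and equals $1$ at $z=0$,
so it vanishes at some $z \in (0,z_1)$.
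By \eqref{eq:merge}, we may take $\varphi=\varphi_{N,z}$.
\end{proof}

Proposition~\ref{th:all} requires estimates that are uniform in $n$.
They come from a standard induction for polymer sums,
which goes back to Gruber and Kunz \cite{GK}.

\begin{lemma}\label{th:GK}
Let $v_1,\ldots,v_M$ be the vertices of $\Gamma_{q,n}$.
Suppose that the weights in \eqref{eq:polymer} satisfy
\begin{equation}\label{eq:GK}
  \sum_{\gamma \ni v} 2^{|\gamma|} \, |w(\gamma)| \leq \frac12
  \qquad\text{for every vertex } v .
\end{equation}
Then there are numbers $\rho_\gamma \in [2^{-|\gamma|},2^{|\gamma|}]$ such that
\[
  Z_n(\chi) = \prod_{k=1}^M (1+s_k) ,
  \qquad
  s_k := \sum_{\gamma \in \mathcal{C}_k} \rho_\gamma \, w(\gamma) ,
\]
where $\mathcal{C}_k$ consists of the polymers whose vertex of largest index is $v_k$.
In particular, $|s_k| \leq 1/2$ and $Z_n(\chi)>0$.
\end{lemma}

\begin{proof}[\bf{Proof}]
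For a set $U$ of vertices, let $\Xi(U)$ be the sum \eqref{eq:polymer}
restricted to polymers with all vertices in $U$. Then $\Xi(\emptyset)=1$.
We show by induction on $|U|$ that $\Xi(U)>0$
and $\Xi(U)/\Xi(U-v) \in [1/2,3/2]$ for every $v \in U$.
Sort the families by the polymer, if any, that covers $v$:
\begin{equation}\label{eq:ratio}
  \frac{\Xi(U)}{\Xi(U-v)} = 1 +
  \sum_{\gamma:\; v \in V(\gamma) \subseteq U}
  w(\gamma) \, \frac{\Xi(U \setminus V(\gamma))}{\Xi(U-v)} .
\end{equation}
By the induction hypothesis, the last fraction
is a product of $|\gamma|-1$ numbers from $[2/3,2]$.
So it lies in $[2^{-|\gamma|},2^{|\gamma|}]$,
and \eqref{eq:GK} completes the induction step.
It remains to multiply the identities \eqref{eq:ratio}
for $U=\{v_1,\ldots,v_k\}$ and $v=v_k$ over all $k$.
\end{proof}

\begin{proof}[\bf{Proof of Proposition~\ref{th:all}}]
Fix $z=10^{-3}$.
Write $\psi=\psi_{N,z}$ (with three parties) and $\varphi=\varphi_{N,z}$.
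By \eqref{eq:merge}, we need one value of $N$ for which
\begin{equation}\label{eq:goal}
  Z_n(\psi)>0
  \quad\text{and}\quad
  Z_n(\varphi)>Z_n(\psi)^n
\end{equation}
hold for all $n \geq 3$.
As $N \to \infty$, we have $Z_3(\psi) \to 1-9z^2 \in (0,1)$
and $Z_3(\varphi) \to (1+z)^9>1$.
So \eqref{eq:goal} holds for $n=3$ when $N$ is large.

Let $n \geq 4$.
The graphs $\Gamma_{3,n}$ and $\Gamma_{4,n}$ have degree at most $4$,
so a polymer with $m$ vertices has at most $2m$ edges.
If it contains $v$, then it is the set of edges traversed
by some walk of length $4m$ from $v$.
Hence there are at most $4^{4m}$ such polymers.
By \eqref{eq:bound}, for both states and every vertex $v$,
\[
  \sum_{\gamma \ni v,\; |\gamma| \geq 7} 2^{|\gamma|} \, |w(\gamma)|
  \;\leq\; \varepsilon := N \sum_{m \geq 7} (512\,\tau)^m .
\]
The number $\varepsilon$ does not depend on $n$,
and $\varepsilon=O(N^{-1/6})$ as $N \to \infty$.
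Take $N$ so large that $\varepsilon<z/384$
and \eqref{eq:goal} holds for $n=3$.

By Lemmas~\ref{th:cycles} and~\ref{th:weights},
the left side of \eqref{eq:GK} is at most $3 \cdot 2^6 z+\varepsilon<1/2$ for $\psi$,
and at most $\varepsilon$ for $\varphi$.
So Lemma~\ref{th:GK} applies to both states.
The graph $\Gamma_{3,n}$ has $2n^2$ vertices and $n^2$ hexagons of weight $-z$.
Therefore, $Z_n(\psi)>0$ and
\[
  \log Z_n(\psi) \;\leq\; \sum_k s_k
  \;=\; \sum_\gamma \rho_\gamma \, w(\gamma)
  \;\leq\; -\frac{n^2 z}{64} + 2n^2 \varepsilon .
\]
For $\varphi$, each of the $2n^3$ numbers $s_k$ has absolute value
at most $\varepsilon$, so
\[
  \log Z_n(\varphi) \;\geq\; 2n^3 \log(1-\varepsilon) \;\geq\; -4n^3 \varepsilon .
\]
Thus $\log Z_n(\varphi) - n \log Z_n(\psi) \geq n^3 (z/64-6\varepsilon) > 0$.
\end{proof}

\begin{proof}[\bf{Proof of Theorem~\ref{th:2}}]
Let $n=2$.
Any coarse-graining is a sequence of mergers of two parties,
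so we may assume that $\PP$ merges only parties $q-1$ and $q$.
With the matrix $R$ from \eqref{eq:R}, we have $Z_2(\psi_\PP)=\tr RR^*$.
Then \eqref{eq:mono} is the inequality $\tr (RR^*)^2 \leq (\tr RR^*)^2$,
which holds because $RR^*$ is positive semidefinite.

Let $p=2$, and let $T$ be one of the two blocks.
View $\psi_\PP$ as a matrix $A$ whose rows are indexed by the variables in $T$.
For $k \in \ZZ_n$, let $B_k$ and $W_k$ be the sets of black and of white vertices
with $\sum_{i \in T} x_i=k$.
Each has $m:=n^{q-2}$ elements.
Every color outside $T$ matches $B_k$ with $W_k$,
and every color in $T$ matches $W_k$ with $B_{k-1}$.
The vertices of $B_k$ together contribute the matrix $E:=A^{\otimes m}$,
and those of $W_k$ contribute $E^*$. Hence,
\[
  Z_n(\psi) = \tr \big( E P_n E^* Q_n \cdots E P_2 E^* Q_2 \; E P_1 E^* Q_1 \big) ,
\]
where the permutation matrices $P_k$ and $Q_k$ record the matchings.
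H\"{o}lder's inequality for Schatten norms states that
$|\tr (M_1 \cdots M_{2n})| \leq \prod_j \|M_j\|_{2n}$,
where $\|M\|_{2n}^{2n}=\tr (MM^*)^n$.
These norms are unchanged by permutation matrices and by taking adjoints, so
\[
  |Z_n(\psi)| \leq \tr (EE^*)^n = \big( \tr (AA^*)^n \big)^m
  = Z_n(\psi_\PP)^{\,n^{q-2}} .
\]

Finally, let $n,p \geq 3$, and take $\varphi$ from Proposition~\ref{th:all}.
Since $p<q$, some block of $\PP$ has at least two elements.
Place the first and fourth parties of $\varphi$ in that block,
and its second and third parties in two other blocks.
Make the remaining $q-4$ parties trivial,
and call the resulting state $\psi$. By \eqref{eq:trivial},
\[
  Z_n(\psi) = Z_n(\varphi)^{\,n^{q-4}}
  > Z_n(\varphi_{\PP_0})^{\,n^{q-3}}
  = Z_n(\psi_\PP)^{\,n^{q-p}} > 0 ,
\]
so \eqref{eq:mono} fails.
\end{proof}

\section{Concluding remarks}

Our examples use large sets $X_i$,
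and we have made no attempt to reduce their size.

\begin{problem}
Do Theorems~\ref{th:1} and~\ref{th:2} remain true
if only states with $|X_i|=2$ for all $i$ are allowed?
\end{problem}

All results above concern integer values of $n$.
The multi-entropy proper is defined in \cite{GKS}
by continuing \eqref{eq:S} to $n=1$,
and we make no claim about that limit.
The state in Proposition~\ref{th:all} is the same for all $n$,
whereas the negative examples in Theorem~\ref{th:1} depend on $n$.

\begin{problem}
Is there a state $\psi$ of three parties
such that $Z_n(\psi)<0$ for infinitely many $n$?
\end{problem}

\end{document}
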